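\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Construction of the Complete Global Solution
to the Pressure Gradient Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a quadrant of gas expanding into vacuum under the two
dimensional pressure gradient equation. Lei and Zheng, building on
an existence theorem of Dai and Zhang, showed that this problem has
a unique smooth solution with no vacuum bubble. We give a short,
self-contained proof of the whole statement, existence and
uniqueness included. In characteristic coordinates, one maximum
principle excludes both the crossing of characteristics and the
vacuum. It also gives an explicit lower bound for the pressure.
\end{abstract}

\section{Introduction}

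The pressure gradient system
\begin{equation}\label{sys}
\left\{
\begin{array}{rcl}
u_t + p_x & = & 0, \\[1mm]
v_t + p_y & = & 0, \\[1mm]
E_t +(pu)_x + (pv)_y & = & 0,
\end{array}
\right.
\end{equation}
with $E = p + (u^2+v^2)/2$, models the part of the motion of a
compressible gas that is driven by pressure differences. See Zheng
\cite{Zheng} for its relation to the Euler system. For smooth
solutions with $p>0$, elimination of the velocity gives
\begin{equation}\label{wave}
(\log p)_{tt} = p_{xx}+p_{yy}.
\end{equation}

Let a gas at rest fill the first quadrant at time zero, with vacuum
elsewhere. By scaling we take its pressure to be $1$. Write
$(\xi,\eta) = (x/t,y/t) = (r\cos\theta, r\sin\theta)$. The two
edges of the gas emit the planar rarefaction waves $p=\xi^2$ and
$p=\eta^2$, which interact in the lens
$$
\Omega = \{0<\theta<\pi/2,\quad
0<r\le 2\min(\sin\theta,\cos\theta)\}.
$$
In the rest of the quadrant, $p=\min(\xi^2,\eta^2,1)$. The Riemann
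problem thus asks for a self-similar solution of \eqref{wave} in
$\Omega$ with the Goursat data
\begin{equation}\label{data}
\begin{cases}
p=\eta^2 & \mbox{on the lower arc } r=2\sin\theta,\quad
 0<\theta\le\pi/4,\\[1mm]
p=\xi^2 & \mbox{on the upper arc } r=2\cos\theta,\quad
 \pi/4\le\theta<\pi/2.
\end{cases}
\end{equation}
So as not to exclude vacuum by definition, we call a
\emph{solution} any continuous $p\ge0$ on $\Omega$ which takes these
data, and which is $C^2$ and satisfies the equation where it is
positive.

Dai and Zhang \cite{DZ} solved this problem up to the free boundary
of a possible vacuum bubble at the origin; Yang and Zhang \cite{YZ}
treated it by the hodograph method. Lei and Zheng \cite{LZ} then
proved that there is no bubble. They start from the solution of
\cite{DZ} and represent its derivatives $dp/d\theta$ along
characteristics by iterated integrals. A bootstrap over the level
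curves of $p$ gives $|dp/d\theta|\le M\sqrt p$ in the domain of
dependence of a supposed vacuum point, with $M$ depending on the
point, and this leads to a contradiction.

{\sl We prove the theorem of Lei and Zheng directly, without the
existence theory of \cite{DZ}, the free boundary, or the integral
representations.} The main step is the pair of identities
\eqref{key}. They show in a few lines that characteristics of one
family do not cross and that
$$
p\ge \exp\big(4-4\sqrt2/r\big).
$$
Since the vacuum is excluded before the solution is constructed, the
construction is no longer a degenerate problem, and Picard iteration
suffices for it. The theorem is stated at the end of Section 3.

Several ingredients are borrowed. Characteristic coordinates go back
to Lewy; see \cite[Chapter V]{CH}. The first equation of
\eqref{char} below is a form of the characteristic decomposition
used in \cite{DZ, LZ}, and \eqref{sign} is its known sign
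property. The inequalities \eqref{convex} express the convexity of
characteristics, a familiar tool in this subject; see for instance
Kim and Tsikkou \cite{KT}, and Li and Zheng \cite{LiZ} for the use of
inclination angles. The scale $\sqrt p$ for the derivatives, and
formally the rate $\exp(-M/r)$, were found in \cite{LZ}. Our maximum
principle is an analogue of the invariant domain by which Chen
\cite{Chen} bounds the density from below in one space dimension.

\section{Reduction along characteristics}

Put $s=1/r$ and $s_0=1/\sqrt2$. For self-similar $p$, equation
\eqref{wave} reads $(D^2+D)\log p = r^{-2}(D^2p+p_{\theta\theta})$
with $D=r\partial_r=-s\partial_s$, that is,
\begin{equation}\label{pde}
\Big(\frac1p-s^2\Big)p_{ss}-p_{\theta\theta}
 =\frac{p_s^2}{p^2}+sp_s .
\end{equation}
The lens becomes
$$
\Omega=\Big\{s\ge s_0,\quad
\arcsin\frac1{2s}\le\theta\le\arccos\frac1{2s}\Big\},
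$$
and \eqref{data} says that $p=1/(4s^4)$ on both arcs.

On the set of hyperbolic states $H=\{(s,p)\ |\ s>0,\ 0<p<s^{-2}\}$
define
$$
c=\sqrt p,\qquad \omega=\arcsin(sc),\qquad
\mu=\frac{c}{\cos\omega},\qquad q=\frac1{4p\cos^2\omega}.
$$
Differentiation of $\mu^{-2}=p^{-1}-s^2$ and of $\sin\omega=sc$ gives
\begin{equation}\label{diff}
\frac{d\mu}{\mu}=2q\,dp+\mu^2s\,ds,\qquad
d\omega=\mu\,ds+\frac{s}{\cos\omega}\,dc .
\end{equation}
Along the data $p=1/(4s^4)$ we have
\begin{equation}\label{arcs}
\sin\omega=\frac1{2s},\qquad c=2\sin^2\omega,\qquad
d\omega=-\mu\,ds .
\end{equation}
In particular the lower arc $\theta=\omega$ and the upper arc
$\theta=\pi/2-\omega$ have the characteristic slopes
$d\theta/ds=-\mu$ and $d\theta/ds=\mu$, respectively.

We look for $s$ and $p$ as functions of two characteristic
parameters $a,b\ge0$, by solving the semilinear problem
\begin{equation}\label{char}
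\begin{cases}
p_{ab}=2q\,p_ap_b,\\[1mm]
s_{ab}=-q(p_as_b+p_bs_a)-\mu^2s\,s_as_b,\\[1mm]
s=s_0+a+b,\quad p=1/(4s^4)\qquad\mbox{when } ab=0 .
\end{cases}
\end{equation}
A \emph{rectangle} will always mean a set $[0,A]\times[0,B]$ with
$A,B>0$. Let $(s,p)$ be a smooth solution of \eqref{char} on a
rectangle, with values in $H$. We show how it yields a solution of
\eqref{pde}.

By \eqref{diff}, the second equation says that
$(\mu s_a)_b+(\mu s_b)_a=0$. Hence there is a unique function
$\theta$ with
\begin{equation}\label{theta}
\theta_a=-\mu s_a,\qquad \theta_b=\mu s_b,\qquad
\theta(0,0)=\pi/4 .
\end{equation}
Using \eqref{diff} again, we find
\begin{equation}\label{thetaab}
\theta_{ab}=\tfrac12(\mu_as_b-\mu_bs_a)
 =q(p_a\theta_b+p_b\theta_a).
\end{equation}
Comparison of \eqref{arcs} with \eqref{theta} shows that
\begin{equation}\label{axes}
\theta=\omega\quad\mbox{on } b=0,\qquad
\theta=\pi/2-\omega\quad\mbox{on } a=0 .
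\end{equation}
So $(s,\theta)$ maps the axes into the two arcs, and $p$ has the
required values there.

Suppose that $s_as_b\neq0$. The Jacobian
$s_a\theta_b-s_b\theta_a=2\mu s_as_b$ is then nonzero, and locally
$p$ is a function of $(s,\theta)$, with
$p_a=s_a(p_s-\mu p_\theta)$ and $p_b=s_b(p_s+\mu p_\theta)$.
Substitution in \eqref{char} and \eqref{thetaab} gives
$$
s_{ab}=-s_as_b(2qp_s+\mu^2s),\qquad
\theta_{ab}=-2q\mu^2s_as_b\,p_\theta .
$$
By the chain rule,
$p_{ab}=s_as_b(p_{ss}-\mu^2p_{\theta\theta})
+p_ss_{ab}+p_\theta\theta_{ab}$. Therefore
\begin{equation}\label{back}
0=p_{ab}-2qp_ap_b
 =s_as_b\big(p_{ss}-\mu^2p_{\theta\theta}-4qp_s^2-\mu^2sp_s\big).
\end{equation}
Since $4q=\mu^2/p^2$, this is equation \eqref{pde}.

\section{The absence of the vacuum bubble}

We first estimate an arbitrary smooth $H$-valued solution of
\eqref{char} on a rectangle. We then use the estimates to construct
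a solution in all of $\Omega$, and finally show that it is the only
one.

\medskip
\noindent\emph{The upper bound.}
The first equation of \eqref{char} is a linear homogeneous ordinary
differential equation for $p_a$ in the variable $b$, and also one for
$p_b$ in the variable $a$. The initial values are negative, so
\begin{equation}\label{sign}
p_a<0,\qquad p_b<0 .
\end{equation}
By \eqref{diff} and \eqref{theta},
\begin{equation}\label{convex}
(\omega+\theta)_a=\frac{sc_a}{\cos\omega}<0,\qquad
(\omega-\theta)_b=\frac{sc_b}{\cos\omega}<0 .
\end{equation}
Together with \eqref{axes}, this gives
\begin{equation}\label{upper}
\omega\le\min(\theta,\pi/2-\theta)\le\pi/4 .
\end{equation}

\medskip
\noindent\emph{The lower bound.}
Written for $c$, the first equation of \eqref{char} is
$c\,c_{ab}=c_ac_b\tan^2\omega$. Thus $c_{ab}>0$. Fix $N>2$ and put
$$
X=c_a-N\theta_a,\qquad Y=c_b+N\theta_b .
$$
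By \eqref{arcs} and \eqref{theta}, both $X$ on $b=0$ and $Y$ on
$a=0$ equal $\mu(N-2\sin2\omega)$, which is positive. Since
$p_ac_b=p_bc_a$, equation \eqref{thetaab} says that
$N\theta_{ab}=q(p_aY-p_bX)$. Hence
\begin{equation}\label{key}
\begin{cases}
X_b=c_{ab}+qp_bX-qp_aY,\\[1mm]
Y_a=c_{ab}+qp_aY-qp_bX .
\end{cases}
\end{equation}
We claim that $X,Y>0$ on the whole rectangle. Otherwise take a point
where $\min(X,Y)\le0$ and $a+b$ is least. It is not the origin, so
$\min(X,Y)=0$ there by continuity. If $X=0\le Y$, then $b>0$, and
$X_b\le0$ because $X$ is positive below the point. But \eqref{sign}
and \eqref{key} give $X_b\ge c_{ab}>0$. The case $Y=0\le X$ is
excluded in the same way by the second equation.

Letting $N$ decrease to $2$ and using \eqref{theta}, we obtain
\begin{equation}\label{grad}
0<-c_a\le2\mu s_a,\qquad 0<-c_b\le2\mu s_b .
\end{equation}
This contains both facts that we need. First, $s_a,s_b>0$. Second,
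$\mu\le\sqrt2\,c$ by \eqref{upper}, so $\log c+2\sqrt2\,s$ is
nondecreasing in $a$ and in $b$. Its value at the origin is $2$, and
therefore
\begin{equation}\label{lower}
p\ge e^{4-4\sqrt2\,s}.
\end{equation}

\medskip
\noindent\emph{Existence.}
Fix $T>s_0$, and write $z=(s,p)$ and $\Omega_T=\Omega\cap\{s<T\}$.
If $s<T$ on the rectangle, then by \eqref{upper} and \eqref{lower}
the values of $z$ lie in the compact set
$$
K_0=\big\{s_0\le s\le T,\quad
e^{4-4\sqrt2\,s}\le p\le 1/(2s^2)\big\}\subset H .
$$
Hence \eqref{char} gives $|z_{ab}|\le C|z_a||z_b|$ with $C=C(T)$.
Both components of $z$ are monotone in each variable, so
$\int|z_a|\,da$ and $\int|z_b|\,db$ are at most $T+1$. Also
$|z_a(a,0)|,|z_b(0,b)|\le1+s_0^{-5}<7$. Gronwall's inequality now
gives $|z_a|,|z_b|\le M:=7e^{C(T+1)}$. Thus
\begin{equation}\label{compact}
(z,z_a,z_b)\in K:=K_0\times
\{\zeta\in\mathbb R^2\ |\ |\zeta|\le M\}^2 ,
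\end{equation}
where $K$ depends only on $T$.

We use Picard's classical theorem in the following form.
{\it If $f:\mathbb R^6\to\mathbb R^2$ is smooth with compact support
and $g:[0,\infty)\to\mathbb R^2$ is smooth, then
$$
z_{ab}=f(z,z_a,z_b),\qquad z(a,0)=g(a),\qquad z(0,b)=g(b)
$$
has a smooth solution in the whole quadrant $a,b\ge0$.}\footnote{For
completeness, here is the proof. On any square $[0,A]^2$, the map
$z\mapsto g(a)+g(b)-g(0)+\int_0^a\!\int_0^b f(z,z_a,z_b)$ is a
contraction of $C^1$ in the norm
$\sup e^{-L(a+b)}(|z|+|z_a|+|z_b|)$ for large $L$. The fixed points
on different squares agree by uniqueness. If $z\in C^k$, then
$z_{ab}\in C^{k-1}$. So $z_a$ solves an ordinary differential
equation in $b$ whose right side $f(z,\cdot,z_b)$ has $k$ continuous
derivatives in the parameter $a$. Hence $\partial_a^{k+1}z$ exists
and is continuous. The same holds for $\partial_b^{k+1}z$, so
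$z\in C^{k+1}$.}

Multiply the right sides of the two equations in \eqref{char} by a
smooth cutoff function of $(z,z_a,z_b)$ which equals $1$ near $K$ and
has compact support in $H\times\mathbb R^4$. Let $z$ solve the
modified problem in the quadrant. The cutoff is inactive on every
rectangle $R$ on which $s<T$. Indeed, the set of $\lambda\in[0,1]$
for which \eqref{compact} holds on $\lambda R$ is a closed interval
containing $0$. It is also open in $[0,1]$, since on a slightly
larger rectangle the cutoff still equals $1$, so that our estimates
apply and give \eqref{compact} there.

Let $G$ be the union of the rectangles on which $s<T$. This set is
relatively open in the quadrant, and it is bounded because
$s=s_0+a+b$ on the axes. In $G$, the function $z$ solves
\eqref{char} and $s_a,s_b>0$. So along each ray from the origin, $s$
has positive derivative until the ray leaves $G$, at a point $P$ say.
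We have $s(P)=T$. Otherwise monotonicity would give $s\le s(P)<T$ at
all points below and to the left of $P$, hence $s<T$ on a rectangle
containing $P$, and $P$ would belong to $G$.

For $s_0<\sigma<T$, each ray therefore meets $G\cap\{s=\sigma\}$
exactly once, and transversally. So this level set is a smooth arc
joining the two axes. The Jacobian $2\mu s_as_b$ is positive, so
$\theta$ is strictly monotone on the arc, and by \eqref{axes} it runs
from $\arcsin\frac1{2\sigma}$ to $\arccos\frac1{2\sigma}$. The level
set $G\cap\{s=s_0\}$ is the origin. Thus $(s,\theta)$ is a
diffeomorphism of $G$ onto $\Omega_T$, boundary arcs included. By
\eqref{axes} and \eqref{back}, $p$ is a smooth solution in
$\Omega_T$, and it satisfies \eqref{upper} and \eqref{lower}.

\medskip
\noindent\emph{Uniqueness.}
This is the usual energy estimate. Let $\tilde p$ be any solution in
$\Omega_T$, and let $T'\in(s_0,T]$ be the largest number such that
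$\tilde p>0$ in $\Omega_{T'}$. Put $w=\tilde p-p$, let $\mu$ be
evaluated at $p$, and fix $\sigma\in(s_0,T')$. On the compact set
$\Omega\cap\{s\le\sigma\}$, subtraction of the two equations
\eqref{pde} gives
$|w_{ss}-\mu^2w_{\theta\theta}|\le C_1(|w|+|w_s|)$. So
$h=w^2+w_s^2+\mu^2w_\theta^2$ satisfies
$$
h_s\le(2\mu^2w_sw_\theta)_\theta+C_2h .
$$
Let $I(s)=\int h\,d\theta$, the integral being taken between the two
arcs. As these have slopes $\pm\mu$,
$$
I'\le C_2I
+\mu\big[w^2+(w_s+\mu w_\theta)^2\big]\Big|_{\rm upper}
+\mu\big[w^2+(w_s-\mu w_\theta)^2\big]\Big|_{\rm lower}.
$$
The brackets contain only $w$ and its derivative along the arc, so
they vanish. Since $I(s_0)=0$, we get $w=0$ for $s\le\sigma$, and
hence in $\Omega_{T'}$. If $T'<T$, then by continuity $\tilde p=p>0$
on the segment $s=T'$. So $\tilde p$ stays positive a little beyond
it, contrary to the choice of $T'$. Thus $\tilde p=p$ in $\Omega_T$.

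In particular, the solutions constructed for different $T$ agree
where they overlap, and together they give the unique solution in
$\Omega$. Since $c=r\sin\omega$, the bound \eqref{upper} says that
$p\le\min(\xi^2,\eta^2)$. Recalling that $p=\min(\xi^2,\eta^2,1)$ in
the rest of the quadrant, we have obtained Theorem 3.1 of \cite{LZ},
with explicit bounds.

\begin{thm}
Problem \eqref{wave}, \eqref{data} has exactly one solution. It is
$C^\infty$ in $\Omega$, up to and including the two arcs, and
satisfies
$$
\exp\Big(4-\frac{4\sqrt2}{r}\Big)\le p\le\min(\xi^2,\eta^2)
\qquad\mbox{in } \Omega .
$$
Consequently $p>0$ at every point with $\xi>0$, $\eta>0$, and there
is no vacuum bubble.
\end{thm}

\end{document}
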